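\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
{\theoremstyle{citing}\newtheorem*{custom}{}}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dml}{d_{ML}}
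\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Span}{span}

\title[MLE at Special Data Vectors]{Maximum Likelihood Estimation at Special Data Vectors\\ on Arbitrary Very Affine Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Maximum Likelihood Estimation, Tropical Geometry, Chern--Mather class, Bernstein--Sato ideal}

\begin{document}

\begin{abstract}
For every closed subvariety of a torus and every data vector $\alpha$, we determine the directions in which critical points of the likelihood function escape as the data approach $\alpha$. Their closure is the union of the cones orthogonal to $\alpha$ on which the Chern--Mather class has non-zero weight. This extends a theorem of Sattelberger and van der Veer, which treats sch\"on varieties and general points of a hyperplane. We compute the weights from Euler characteristics, bound the rates of escape, and obtain a tropical description of all Bernstein--Sato slopes.
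\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Critical points and special data vectors}
Let $X$ be an $n$-dimensional closed subvariety of the torus $\TT=(\CC^*)^p$, and let $F$ be the tuple of coordinates $t_1,\dots,t_p$ restricted to $X$. A data vector $\alpha\in\CC^p$ defines the likelihood function $t^\alpha$. For general $\alpha$, its number of critical points on the smooth locus of $X$ is the \emph{maximum likelihood degree} $\dml(X)$. This equals $(-1)^n\chi(X)$ when $X$ is smooth \cite{FK,Huh13}.

When the data move into special position, critical points can leave $X$. Sattelberger and van der Veer \cite{SV} introduced two objects that record this. The set $Q_{F,\alpha}\subseteq\ZZ^p$ consists of the non-zero orders of vanishing $\ord x(\eps)$ of curves of critical points $x(\eps)$ whose data tend to $\alpha$. The set $S_F\subseteq\PP^{p-1}$ consists of those $\alpha$ for which $Q_{F,\alpha}\neq\emptyset$. Its components of codimension one are the \emph{critical slopes}.

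Their main result \cite[Theorem 3.7]{SV} assumes that $X$ is sch\"on, and in particular smooth. It says that the critical slopes are the hyperplanes orthogonal to those rays of $\Trop(X)$ whose boundary stratum has non-zero Euler characteristic. For general $\alpha$ in such a hyperplane, the generator of the ray lies in $Q_{F,\alpha}$. If the strata are connected, these rays are the \emph{rigid} ones, whose initial ideal changes under every perturbation of the ray \cite[Proposition 3.13]{SV}.

Later work has treated particular families. Valuations of critical points are studied for linear models in \cite{ABFKST,AEP} and for toric models in \cite{BDH}. Goertz, Sturmfels, and Telen \cite[Corollary 2.3]{GST} characterize the escape of critical points for complements of hypersurfaces in a torus in terms of the principal $A$-determinant and the resonance arrangement. An algorithmic treatment of the non-properness of likelihood equations is given in \cite{TXZ}.

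\subsection*{Arbitrary varieties and arbitrary data vectors}
We remove the hypotheses on both $X$ and $\alpha$. Put
$$\Trop_\alpha(X)\coloneqq\overline{\RR_{>0}\cdot Q_{F,\alpha}}\subseteq\RR^p .$$
This is the set of limiting directions of escaping critical points (Remark~\ref{rem:analytic}). We call a smooth projective fan $\Sigma$ \emph{adapted} to $X$ if the initial ideal of the conormal variety of $X$ is constant on the relative interior of each cone. Such fans exist, and smooth projective refinements of them are again adapted. For a $k$-dimensional cone $\sigma\in\Sigma$ with torus orbit $\cO_\sigma$, consider the integer
\begin{equation}\label{eq:mather}
m(\sigma)=(-1)^{n-k}\deg\left(c_k(\Eu_X)\cdot[\overline{\cO_\sigma}]\right).
\end{equation}
Here $\Eu_X$ is the local Euler obstruction, extended by zero to the toric variety of $\Sigma$, and $c_k$ is the $k$-dimensional part of MacPherson's Chern class \cite{Mac}.

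\begin{custom}[Theorem~\ref{thm:main}]
Let $X\subseteq\TT$ be any closed subvariety and $\Sigma$ an adapted fan. Then all $m(\sigma)$ are non-negative, and for every $\alpha\in\CC^p$,
$$\Trop_\alpha(X)=\bigcup\left\{\sigma\in\Sigma \mid \sigma\neq0,\ m(\sigma)>0,\ \sigma\subseteq\alpha^\perp\right\}.$$
Suppose that $X$ is smooth. Choose any projective compactification with simple normal crossings boundary $\bigcup E_j$, put $v_j=\ord_{E_j}F$, and take $\Sigma$ fine enough. Then
$$m(\sigma)=(-1)^{n-k}\sum_J\ind(J)\,\chi(E_J^\circ).$$
The sum runs over the $k$-element sets $J$ for which the $v_j$, $j\in J$, generate a cone containing $\sigma$, and $\ind(J)$ is the index of the lattice they generate in its saturation.
\end{custom}

For singular $X$ the same formula holds after summing over strata. To our knowledge, the description at arbitrary $\alpha$ is new even for sch\"on varieties. The theorem is the best possible in the following sense: the weights $m(\sigma)$ do not determine $Q_{F,\alpha}$ if one omits the closure or the scaling (Examples~\ref{ex:closure} and~\ref{ex:curves}). We also give an exact, non-linear criterion for a multiple of a given vector to lie in $Q_{F,\alpha}$ (Theorem~\ref{thm:cones}).

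The method is to degenerate the conormal variety of $X$ instead of $X$ itself. Some such change is needed: on smooth varieties that are not sch\"on, rigidity of a ray is neither necessary nor sufficient for it to give a critical slope (Examples~\ref{ex:notrigid} and~\ref{ex:rigid}).

The weights themselves are not new. Up to sign, they are Esterov's tropical characteristic classes \cite{Est} of the function $\Eu_X$; for linear and for sch\"on varieties see also \cite{LRS,Gro}. We identify them with degrees of boundary strata of the conormal variety by a theorem of Maxim, Rodriguez, Wang, and Wu \cite{MRWW}.

\subsection*{The critical arrangement and rates of escape}
Let $R$ be the finite set of primitive generators $v$ of the rays with $m(v)>0$.

\begin{custom}[Theorem~\ref{thm:rates}]
Suppose that $d=\dml(X)>0$. Then $S_F$ is the union of the hyperplanes $\PP(v^\perp)$ with $v\in R$, and $\sum_{v\in R}m(v)v=0$. Let $\alpha(\eps)$ be a curve of data vectors for which all $a_v=\ord\langle\alpha(\eps),v\rangle$ are finite, and let $w_1,\dots,w_d\in\QQ^p$ be the orders of its critical points. Then
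$$\sum_{i=1}^d w_i=\sum_{v\in R}a_v m(v)v\qquad\text{and}\qquad\sum_{i=1}^d[0,w_i]\subseteq\sum_{v\in R}[0,a_vm(v)v].$$
\end{custom}

Thus $S_F$ has no components of higher codimension. If $\dml(X)=0$, it is a single linear subspace. The relation $\sum m(v)v=0$ answers the question at the end of \cite[Section 3]{SV}; in the sch\"on case it is also an instance of the balancing of the classes in \cite{Est,Gro}. The formula for $\sum w_i$ comes from a product formula for the critical points. For $d=1$ this is the Horn uniformization of Kapranov and Huh \cite{Kap,Huh14}. For general $d$ it is an analogue of the formula of Loeser and Sabbah \cite{LS} for determinants of integrals of $t^\alpha$. Linearity statements of a similar kind for germs of functions go back to \cite{Sab,BMM}.

\subsection*{Slopes of Bernstein--Sato varieties}
Suppose that the closure $Y$ of $X$ in $\CC^p$ is smooth, and let $G$ be the tuple of coordinates on $Y$. For sch\"on $X$, \cite[Theorem 4.4]{SV} addresses those Bernstein--Sato slopes of $G$ that are also critical slopes. We determine all of them, without the sch\"on hypothesis. Write $\RR^{I(w)}$ for the smallest coordinate subspace containing $w$.

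\begin{custom}[Theorem~\ref{thm:BS}]
The Bernstein--Sato slopes of $G$ are exactly the hyperplanes $w^\perp$, where $w\in\ZZ^p_{\geq0}\setminus\{0\}$ lies in a cone $\sigma$ with $m(\sigma)>0$ and $\Span(\sigma)\cap\RR^{I(w)}=\RR w$.
\end{custom}

We also give a counterexample to the conjecture on log-canonical threshold polytopes in \cite{SV}.

\subsection*{Notation and conventions}
Varieties are irreducible and defined over $\CC$, and $p\geq2$. The coordinates on the data space $\CC^p$ are $s_1,\dots,s_p$. We pair $\alpha\in\CC^p$ with $w\in\RR^p$ by $\langle\alpha,w\rangle=\sum\alpha_iw_i$. Accordingly, $\alpha^\perp\subseteq\RR^p$, and $A^\perp\subseteq\CC^p$ for $A\subseteq\RR^p$. For $w\in\ZZ^p$ we write $z^w=(z^{w_1},\dots,z^{w_p})\in\TT$. Initial forms consist of the terms of smallest weight. The toric variety of $\Sigma$ is $\TT^\Sigma$. For $\sigma\in\Sigma$, the subtorus with cocharacter space $\Span(\sigma)$ is $\TT_\sigma$, so that $\cO_\sigma=\TT/\TT_\sigma$. For a simple normal crossings (SNC) divisor $\bigcup E_j$, we put $E_J=\bigcap_{j\in J}E_j$ and $E_J^\circ=E_J\setminus\bigcup_{j\notin J}E_j$.

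\section{Limits of critical points}\label{sec:limits}

This section describes $\Trop_\alpha(X)$ through the initial degenerations of the conormal variety of $X$.

\begin{definition}
The \emph{conormal variety} $\Lambda_Z\subseteq\TT\times\CC^p$ of a closed subvariety $Z\subseteq\TT$ is the closure of
$$\left\{(x,\alpha)\mid x\in Z_{\rm reg},\ \dlog t^\alpha \text{ vanishes on } T_xZ\right\}.$$
We write $\pi$ for the projection to $\CC^p$ and abbreviate $\Lambda=\Lambda_X$.
\end{definition}

The variety $\Lambda_Z$ has dimension $p$, and $\dml(Z)$ is the degree of $\pi\colon\Lambda_Z\to\CC^p$, taken to be zero if $\pi$ is not dominant. By the critical points of $t^\alpha$ on $Z$ we mean the points of $\pi^{-1}(\alpha)$.

An \emph{arc} in $\Lambda$ is a point $(x(\eps),\alpha(\eps))\in\Lambda\big(\CC(\!(\eps)\!)\big)$ with $\alpha(\eps)\in\CC\llbracket\eps\rrbracket^p$. Its \emph{order} is $\ord x(\eps)\in\ZZ^p$. We let $Q_{F,\alpha}$ be the set of non-zero orders of arcs with $\alpha(0)=\alpha$. Since $X$ is closed in $\TT$, an arc leaves $X$ precisely when its order is non-zero. So for smooth $X$ and $\alpha\neq0$ this agrees with \cite[Definition 2.7]{SV}.

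Let $\TT_Z$ be the largest subtorus preserving $Z$, and let $L_Z\subseteq\RR^p$ be the span of its cocharacters. If a subtorus $\TT'$ with cocharacter space $L$ preserves $Z$, then it preserves the fibers of $\pi$ on $\Lambda_Z$. Moreover $\Lambda_Z\subseteq\TT\times L^\perp$ and $\Lambda_Z/\TT'=\Lambda_{Z/\TT'}$, the data space of $\TT/\TT'$ being $L^\perp$.

For smooth $Z$, the next lemma is essentially \cite[Lemma 3.12]{SV}. We prove it by a residue argument in the spirit of \cite{Kap,Huh14}, which allows singularities.

\begin{lemma}\label{lem:gauss}
For every closed subvariety $Z\subseteq\TT$, the set $\pi(\Lambda_Z)$ is dense in $L_Z^\perp$.
\end{lemma}
\begin{proof}
After dividing by $\TT_Z$, we may assume $L_Z=0$. Suppose that $\pi$ is not dominant. Then every $(x,\alpha)\in\Lambda_Z$ with $x\in Z_{\rm reg}$ lies on a closed irreducible curve $C\times\{\alpha\}\subseteq\Lambda_Z$, and $\dlog t^\alpha$ vanishes on $C$. As $C$ is closed in $\TT$, its normalization has a puncture at which the orders of the $t_i$ form a vector $w\neq0$. Taking the residue there gives $\langle\alpha,w\rangle=0$.

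A complex variety is not a countable union of proper closed subsets. Hence a single $w\in\ZZ^p\setminus\{0\}$ satisfies $\langle s,w\rangle=0$ on all of $\Lambda_Z$. The vector field $\sum w_it_i\partial_{t_i}$ is then tangent to $Z_{\rm reg}$, so $w\in L_Z$. This is a contradiction.
\end{proof}

Let $\mathfrak{J}\subseteq\CC[t^{\pm1},s]$ be the ideal of $\Lambda$. For $w\in\RR^p$, form $\init_w\mathfrak{J}$ by giving $t_i$ weight $w_i$ and $s_i$ weight zero, and let $\init_w\Lambda\subseteq\TT\times\CC^p$ be its zero set. For $w\in\ZZ^p$ this is the fiber over $z=0$ of the variety
$$\mathcal{L}_w=\overline{\left\{(z^{-w}x,\alpha,z)\mid(x,\alpha)\in\Lambda,\ z\in\CC^*\right\}}\subseteq\TT\times\CC^p\times\CC .$$
It is therefore empty or of pure dimension $p$. Part (ii) below is the classical principle of Lagrangian specialization; see for instance \cite{LT}.

\begin{lemma}\label{lem:initial}
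Let $w\in\ZZ^p$.
\begin{enumerate}[(i)]
\item A point $(x_0,\alpha_0)\in\TT\times\CC^p$ lies in $\init_w\Lambda$ if and only if, for some $e\geq1$, there is an arc with $x(\eps)=\eps^{ew}(x_0+O(\eps))$ and $\alpha(0)=\alpha_0$. The arc can be chosen convergent and inside any prescribed dense open subset of $\Lambda$.
\item There is a finite set $\cZ(w)$ of closed subvarieties of $\TT$ such that the irreducible components of $\init_w\Lambda$ are the $\Lambda_Z$ with $Z\in\cZ(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Such an arc gives the curve $(\eps^{-ew}x(\eps),\alpha(\eps),\eps^e)$ in $\mathcal{L}_w$, with limit $(x_0,\alpha_0,0)$. Conversely, take an algebraic curve in $\mathcal{L}_w$ through $(x_0,\alpha_0,0)$ that meets the dense open subset corresponding to the prescribed one. Parametrize a branch so that $z=\eps^e$.

(ii) The form $\lambda=\sum s_i\,dt_i/t_i$ vanishes on the smooth locus of $\Lambda$. Hence $\lambda+\langle s,w\rangle\,dz/z$ vanishes on a dense open subset of $\mathcal{L}_w$, and so does $\lambda\wedge dz$. Let $W$ be a component of $\init_w\Lambda$ and $D$ a prime divisor over $W$ in the normalization of $\mathcal{L}_w$. Near a general point of $D$ we have $z=y^r$ for an analytic coordinate $y$ defining $D$. Thus $\lambda\wedge dy=0$, so $\lambda$ restricts to zero on $D$, and hence on $W$.

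Since $W$ is stable under scaling of $\alpha$, its image $Z$ in $\TT$ is closed. At a general point $(x,\alpha)\in W$, the tangent space of $W$ surjects onto $T_xZ$. So $\dlog t^\alpha$ vanishes on $T_xZ$. This gives $W\subseteq\Lambda_Z$, and both have dimension $p$.
\end{proof}

We call the members of $\cZ(w)$ the \emph{limit varieties} of $X$ in direction $w$. By (i), their union is $\init_wX$. They include the irreducible components of $\init_wX$, but there can be smaller ones.

A smooth projective fan $\Sigma$ in $\RR^p$ is \emph{adapted} to $X$ if $\init_w\mathfrak{J}$ is constant on the relative interior of each cone. To obtain one, homogenize $\mathfrak{J}\cap\CC[t,s]$, restrict its Gr\"obner fan to the weights that vanish on $s$ and on the new variable, and refine; compare \cite[Sections 2.5 and 2.6]{MS}. From now on we fix an adapted fan. We write $\init_\sigma\Lambda$ and $\cZ(\sigma)$ for the values on the relative interior of $\sigma\in\Sigma$. The ideal $\init_\sigma\mathfrak{J}$ is homogeneous for every weight in that relative interior. Hence $\Span(\sigma)\subseteq L_Z$ for all $Z\in\cZ(\sigma)$.

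\begin{definition}
A cone $\sigma\in\Sigma$ is \emph{critical} if $L_Z=\Span(\sigma)$ for some $Z\in\cZ(\sigma)$.
\end{definition}

For example, every $n$-dimensional cone of $\Sigma$ in $\Trop(X)$ is critical. A rational ray is \emph{critical} if it is a critical cone of $\Sigma$. This does not depend on $\Sigma$, since it says that $L_Z=\RR w$ for some $Z\in\cZ(w)$, where $w$ generates the ray.

Let $\overline\Lambda$ be the closure of $\Lambda$ in $\TT^\Sigma\times\CC^p$, so that $\pi\colon\overline\Lambda\to\CC^p$ is proper. Put $\Lambda_\sigma=\overline\Lambda\cap(\cO_\sigma\times\CC^p)$.

\begin{lemma}\label{lem:strata}
We have $\Lambda_\sigma=(\init_\sigma\Lambda)/\TT_\sigma$. This set is empty or of pure dimension $p-\dim\sigma$, and its closure is $\overline\Lambda\cap(\overline{\cO_\sigma}\times\CC^p)$.
\end{lemma}
\begin{proof}
Every point of $\overline\Lambda$ is the limit of an arc in $\Lambda$. An arc has its limit in $\Lambda_\sigma$ exactly when its order lies in the relative interior of $\sigma$. The limit is then $(x_0\TT_\sigma,\alpha(0))$, where $x_0$ is the leading coefficient of $x(\eps)$. So the first two claims follow from Lemma~\ref{lem:initial}.

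Since $\Sigma$ is smooth, $\overline{\cO_\sigma}$ is locally cut out by $\dim\sigma$ equations. Each component of $\overline\Lambda\cap(\overline{\cO_\sigma}\times\CC^p)$ thus has dimension at least $p-\dim\sigma$. It cannot be covered by the $\Lambda_{\sigma'}$ with $\sigma'\supsetneq\sigma$, so it meets $\Lambda_\sigma$.
\end{proof}

For $\alpha\in\CC^p$, let $\Sigma_\alpha$ be the set of cones $\sigma$ such that $\overline\Lambda$ meets $\overline{\cO_\sigma}\times\{\alpha\}$. It is closed under taking faces. By properness of $\pi$ and Lemmas~\ref{lem:gauss} and~\ref{lem:strata},
\begin{equation}\label{eq:Sigmaalpha}
\sigma\in\Sigma_\alpha\iff\alpha\in\overline{\pi(\init_\sigma\Lambda)}\iff\alpha\in L_Z^\perp\text{ for some }Z\in\cZ(\sigma).
\end{equation}

\begin{theorem}\label{thm:cones}
Let $\alpha\in\CC^p$.
\begin{enumerate}[(i)]
\item The fan $\Sigma_\alpha$ consists of the critical cones contained in $\alpha^\perp$ and their faces.
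\item A vector $w\in\ZZ^p\setminus\{0\}$ has a positive multiple in $Q_{F,\alpha}$ if and only if $t^\alpha$ has a critical point on some $Z\in\cZ(w)$. This holds whenever $w$ lies in the relative interior of a maximal cone of $\Sigma_\alpha$.
\item The set $\Trop_\alpha(X)$ is the union of the non-zero critical cones contained in $\alpha^\perp$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:Sigmaalpha}, every critical cone in $\alpha^\perp$ belongs to $\Sigma_\alpha$. Conversely, let $\sigma$ be a maximal cone of $\Sigma_\alpha$. The set
$$\Phi=\overline\Lambda\cap\left(\overline{\cO_\sigma}\times\{\alpha\}\right)$$
is non-empty and complete. By maximality of $\sigma$, it lies in the affine variety $\cO_\sigma\times\{\alpha\}$. Hence it is finite. By Lemma~\ref{lem:strata}, there is a $Z\in\cZ(\sigma)$ with $\alpha\in\pi(\Lambda_Z)$. Then $\Phi$ contains an orbit of the torus $\TT_Z/\TT_\sigma$, which acts freely on $\cO_\sigma$. This forces $L_Z=\Span(\sigma)$. So $\sigma$ is critical, and $\alpha\in L_Z^\perp=\sigma^\perp$. This proves (i).

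The first sentence of (ii) is Lemma~\ref{lem:initial}, and the second was just shown. By (ii) and \eqref{eq:Sigmaalpha}, the set $\RR_{>0}\cdot Q_{F,\alpha}$ lies in the support of $\Sigma_\alpha$ and is dense in each non-zero maximal cone. With (i), this gives (iii).
\end{proof}

\begin{corollary}\label{cor:SF}
The set $S_F$ is the union of the linear spaces $\PP(\sigma^\perp)$ over the non-zero critical cones $\sigma$. The critical slopes are the hyperplanes orthogonal to the critical rays. If $\dml(X)=0$, then $S_F=\PP(L_X^\perp)$.
\end{corollary}
\begin{proof}
The first two claims follow from Theorem~\ref{thm:cones}(iii). Since $\cZ(0)=\{X\}$, the fan $\Sigma_\alpha$ is non-empty exactly when $\alpha\in L_X^\perp$. If $\dml(X)=0$, then the zero cone is not critical by Lemma~\ref{lem:gauss}, so it is never maximal in $\Sigma_\alpha$.
\end{proof}

\begin{remark}\label{rem:analytic}
A vector $w\neq0$ lies in $\Trop_\alpha(X)$ if and only if $w=\lim(-\delta_j\log|x_j|)$ for some $(x_j,\alpha_j)\in\Lambda$ with $\alpha_j\to\alpha$ and some real $\delta_j\to0^+$. Indeed, these limits form a closed cone, which contains $Q_{F,\alpha}$ by Lemma~\ref{lem:initial}(i). Conversely, a subsequence of $(x_j,\alpha_j)$ converges to a point of some $\Lambda_\sigma$, and $\sigma\in\Sigma_\alpha$. The characters that are non-negative on $\sigma$ are bounded along this subsequence, so $w\in\sigma$.
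\end{remark}

\section{Maximum likelihood estimation on arbitrary very affine varieties}\label{sec:MLE}

We now attach a weight to each cone and compute it topologically. The weights of the rays will then control how fast critical points escape.

\subsection{Weights of critical cones}
Let $\widehat\Lambda$ be the closure of $\Lambda$ in $\TT^\Sigma\times\PP^p$, where $\PP^p\supseteq\CC^p$, and let $h$ be the hyperplane class of $\PP^p$. The part of $\widehat\Lambda$ at infinity is the projectivization of the cone $\overline\Lambda$. By Lemma~\ref{lem:strata}, $\widehat\Lambda$ therefore meets $\overline{\cO_\sigma}\times\PP^p$ properly, with no component at infinity. Thus
$$[\widehat\Lambda]\cdot[\overline{\cO_\sigma}\times\PP^p]=\sum_{Z\in\cZ(\sigma)}n_Z\,[\overline{\Lambda_Z/\TT_\sigma}]$$
with positive integers $n_Z$. For $\dim\sigma=k$, we define the \emph{weight} of $\sigma$ as
\begin{equation}\label{eq:weight}
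m(\sigma)\coloneqq\deg\left(h^{p-k}\cdot[\widehat\Lambda]\cdot[\overline{\cO_\sigma}\times\PP^p]\right)=\sum_{Z\in\cZ(\sigma)}n_Z\dml(Z/\TT_\sigma).
\end{equation}
The last equality holds because $\Lambda_Z/\TT_\sigma$ maps to the $(p-k)$-dimensional linear space $\sigma^\perp$ with degree $\dml(Z/\TT_\sigma)$. By Lemma~\ref{lem:gauss}, $m(\sigma)$ is non-negative, and it is positive exactly when $\sigma$ is critical. The weight of a ray depends only on the open subset of $\TT^\Sigma$ that the ray defines. We denote it by $m(v)$, where $v$ is the primitive generator, and put $m(v)=0$ for rays not in $\Sigma$.

We will use the following result. It is \cite[Theorem 1.1 and Proposition 2.1]{MRWW}, applied to $\TT^\Sigma$ and its boundary, whose logarithmic cotangent bundle is $\TT^\Sigma\times\CC^p$.

\begin{theorem}[\cite{MRWW}]\label{thm:MRWW}
The push-forward of $h^{p-k}\cdot[\widehat\Lambda]$ to $\TT^\Sigma$ equals $(-1)^{n-k}c_k(\Eu_X)\in A_k(\TT^\Sigma)$.
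\end{theorem}

Let $U\subseteq\TT$ be a smooth locally closed subvariety, and let $Y$ be a smooth projective compactification of $U$ with SNC boundary $E=\bigcup E_j$. Put $v_j=(\ord_{E_j}t_1,\dots,\ord_{E_j}t_p)$, and let $\sigma_J$ be the cone generated by the $v_j$ with $j\in J$. We say that $\Sigma$ is \emph{fine enough} for $Y$ if every $\sigma_J$ with $E_J\neq\emptyset$ is a union of cones of $\Sigma$. This can be achieved by refining $\Sigma$. For a $k$-dimensional cone $\sigma\in\Sigma$, put
$$\chi_\sigma(U)\coloneqq\sum_{|J|=k,\ \sigma\subseteq\sigma_J}\ind(J)\,\chi(E_J^\circ).$$
For each $J$ in the sum, the $v_j$ form a basis of $\Span(\sigma)$, and $\ind(J)$ is the index of the lattice they generate in $\ZZ^p\cap\Span(\sigma)$. For $k=\dim U$, the next proposition is the multiplicity formula of geometric tropicalization \cite{ST,Cue}.

\begin{proposition}\label{prop:euler}
If $\Sigma$ is fine enough for $Y$, then $\deg\left(c_k(1_U)\cdot[\overline{\cO_\sigma}]\right)=\chi_\sigma(U)$.
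\end{proposition}
\begin{proof}
Both sides vanish for $k>\dim U$. Otherwise, let $\zeta\in A_k(Y)$ be the $k$-dimensional part of $c(T_Y(-\log E))\cap[Y]$. The restriction of $T_Y(-\log E)$ to $E_J$ is an extension of the logarithmic tangent bundle of $E_J$ by a trivial bundle. So the logarithmic Gauss--Bonnet formula gives
\begin{equation}\label{eq:GB}
\deg(\zeta\cdot[E_J])=\chi(E_J^\circ)\qquad\text{for }|J|=k.
\end{equation}

The rational map $Y\dashrightarrow\TT^\Sigma$ is given by characters, so its base ideal is monomial with respect to $E$. A sequence $\rho\colon Y'\to Y$ of blowups of boundary strata resolves it to a morphism $\phi\colon Y'\to\TT^\Sigma$; see \cite{Gow}. The logarithmic tangent bundle of $Y'$ is the pullback of that of $Y$, and its Chern class is the class $c_*(1_U)$ on $Y'$ by \cite{Alu}. By functoriality of $c_*$, we get $c_k(1_U)=\phi_*\rho^*\zeta$ on $\TT^\Sigma$.

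By the moving lemma \cite[Section 11.4]{Ful}, $\zeta$ is an integer combination of classes of $k$-dimensional subvarieties $W\subseteq Y$ that meet all $E_J$ properly. The fibers of $\rho$ over $E_J^\circ$, for $J\neq\emptyset$, have dimension at most $|J|-1$. Hence $\rho^{-1}(W\cap E)$ has dimension less than $k$, and $\rho^*[W]$ is the class of the strict transform. Thus $\phi_*\rho^*[W]=[\overline W]$, where $\overline W$ is the closure of $W\cap U$ in $\TT^\Sigma$. In view of \eqref{eq:GB}, it remains to prove
\begin{equation}\label{eq:count}
\deg\left([\overline W]\cdot[\overline{\cO_\sigma}]\right)=\sum_{|J|=k,\ \sigma\subseteq\sigma_J}\ind(J)\deg\left([W]\cdot[E_J]\right).
\end{equation}

An arc in $W\cap U$ has its limit in some $E_J^\circ$ with $|J|\leq k$, and its order then lies in $\sigma_J$. As $\Sigma$ is fine enough, $\overline W$ meets no orbit of codimension greater than $k$. So $\overline W\cap\overline{\cO_\sigma}$ is complete and contained in $\cO_\sigma$, hence finite.

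Change the coordinates of $\TT$ so that $\sigma$ is generated by $e_1,\dots,e_k$. Put $y=(t_1,\dots,t_k)$ and $w=e_1+\dots+e_k$, and choose a general $c\in(\CC^*)^k$. We count, in two ways, the points $x$ of $W\cap U$ over the field of Puiseux series that satisfy
$$y(x)=\eps c\qquad\text{and}\qquad\ord x=w.$$
Since $c$ is general, the map $y$ is \'etale at every solution of $y(x)=\eps c$ on $W\cap U$, and there are no solutions on $\overline W\setminus U$ in the chart of $\sigma$.

In $\TT^\Sigma$, the points to be counted are the solutions that tend to a point of $\overline W\cap\cO_\sigma$. The intersection multiplicity at such a point is the local degree of $y$. So their number is the left side of \eqref{eq:count}.

In $Y$, each of them tends to a point $q\in W\cap E_J^\circ$ with $|J|\leq k$ and $w\in\sigma_J$. Since $w$ lies in the relative interior of $\sigma$, this implies $\sigma\subseteq\sigma_J$ and $|J|=k$. Conversely, fix such a $J$ and a point $q$ of the finite set $W\cap E_J\subseteq E_J^\circ$. The $v_j$ form a basis of $\Span(\sigma)$. Hence $t_{k+1},\dots,t_p$ are units at $q$, and we can choose local analytic equations $z_j$ of the $E_j$ with $y=\prod_{j\in J}z_j^{v_j}$. The equation $\prod z_j^{v_j}=\eps c$ has $\ind(J)$ solutions $(z_j(\eps))_{j\in J}$. They all tend to zero, because $w$ lies in the relative interior of $\sigma_J$. Each has as many preimages under the finite germ $(z_j)\colon(W,q)\to(\CC^k,0)$ as the intersection multiplicity of $W$ and $E_J$ at $q$. All these preimages have order $w$. Summing over $q$ and $J$ gives the right side of \eqref{eq:count}.
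\end{proof}

\begin{theorem}\label{thm:main}
Let $X\subseteq\TT$ be a closed subvariety of dimension $n$ and $\Sigma$ an adapted fan. The weights $m(\sigma)$ are non-negative and are given by \eqref{eq:mather}. For every $\alpha\in\CC^p$,
$$\Trop_\alpha(X)=\bigcup\left\{\sigma\in\Sigma \mid \sigma\neq0,\ m(\sigma)>0,\ \sigma\subseteq\alpha^\perp\right\}.$$
Write $X$ as a finite disjoint union of smooth locally closed subvarieties $U$ on which $\Eu_X$ is constant. If $\Sigma$ is fine enough for chosen compactifications of these, then
$$m(\sigma)=(-1)^{n-\dim\sigma}\sum_U\Eu_X(U)\,\chi_\sigma(U).$$
In particular, $m(\sigma)=(-1)^{n-\dim\sigma}\chi_\sigma(X)$ if $X$ is smooth.
\end{theorem}
\begin{proof}
Formula \eqref{eq:mather} follows from \eqref{eq:weight}, Theorem~\ref{thm:MRWW}, and the projection formula. The cones of positive weight are the critical ones, so the description of $\Trop_\alpha(X)$ is Theorem~\ref{thm:cones}(iii). The last formula follows from Proposition~\ref{prop:euler} and $\Eu_X=\sum_U\Eu_X(U)1_U$.
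\end{proof}

Specializing to rays and using Corollary~\ref{cor:SF}, we obtain the critical slopes.

\begin{corollary}\label{cor:smooth}
Let $X$ be smooth, with any smooth projective SNC compactification. For primitive $v\in\ZZ^p$,
$$m(v)=(-1)^{n-1}\sum_{k\geq1}\ \sum_{j\,:\,v_j=kv}k\,\chi(E_j^\circ).$$
The hyperplane $\PP(v^\perp)$ is a critical slope if and only if $m(v)>0$ or $m(-v)>0$.
\end{corollary}

\begin{remark}\label{rem:schoen}
Suppose that $X$ is sch\"on. Its closure $X^\Sigma$ in $\TT^\Sigma$ is then an SNC compactification \cite{LQ}, and $\overline\Lambda$ is a vector bundle over $X^\Sigma$ by \cite[Lemma 3.1]{SV}. Hence the limit varieties are the connected components of the $\init_wX$, and
$$m(\sigma)=(-1)^{n-\dim\sigma}\chi(X^\Sigma\cap\cO_\sigma).$$
Through each point of $X^\Sigma\cap\cO_\sigma$ there are arcs of every integral order in the relative interior of $\sigma$, and they lift to the bundle with any prescribed limit. So no multiple is needed in Theorem~\ref{thm:cones}(ii): the set $Q_{F,\alpha}$ consists of the $w\in\ZZ^p\setminus\{0\}$ such that $t^\alpha$ has a critical point on $\init_wX$. The case of rays recovers \cite[Theorem 3.7]{SV}.
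\end{remark}

\subsection{The critical arrangement and rates of escape}
In this subsection, $d=\dml(X)$ is positive. Let $R$ be the set of primitive generators of the critical rays, and let $\cA=\bigcup_{v\in R}v^\perp\subseteq\CC^p$. For $u\in\ZZ^p$, let
$$P_u(s,z)=\Nm(z-t^u)\in\CC(s)[z]$$
be the characteristic polynomial of $t^u$ for the degree $d$ extension $\CC(s)\subseteq\CC(\Lambda)$. Reading off non-properness from such polynomials is an idea of Jelonek \cite{Jel}. We write $a_-=\max(-a,0)$.

\begin{lemma}\label{lem:eliminant}
The product
$$\widetilde P_u\coloneqq P_u\cdot\prod_{v\in R}\langle s,v\rangle^{m(v)\langle u,v\rangle_-}$$
is a polynomial in $z$ whose coefficients lie in $\CC[s]$ and have no common factor. Moreover, $\Nm(t^u)$ is a non-zero constant times $\prod_{v\in R}\langle s,v\rangle^{m(v)\langle u,v\rangle}$.
\end{lemma}
\begin{proof}
Let $H\subseteq\CC^p$ be an irreducible hypersurface. The normalization of $\overline\Lambda$ is proper and generically finite over $\CC^p$, hence finite over the generic point of $H$. So the extensions of $\ord_H$ to $\CC(\Lambda)$ correspond to the prime divisors $D$ of the normalization that dominate $H$. Let $e_D$ be the ramification index and $f_D$ the degree of $D\to H$. Over an algebraic closure of the completion of $\CC(s)$ at $H$, each $D$ accounts for $e_Df_D$ roots of $P_u$, of valuation $\ord_D(t^u)/e_D$.

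If the image of $D$ in $\overline\Lambda$ meets $\Lambda$, then $\ord_D(t^u)=0$. Otherwise, by Lemma~\ref{lem:strata}, this image is a component of $\overline{\Lambda_\tau}$ for a ray $\tau$, with primitive generator $v$. As $D$ dominates $H$, we have $H=v^\perp$ and $v\in R$. Also $\ord_D(t^u)=k_D\langle u,v\rangle$, where $k_D$ is the multiplicity of $D$ in the pullback of $\overline{\cO_\tau}$. By \eqref{eq:weight} and the projection formula, the sum of $k_Df_D$ over the $D$ belonging to $\tau$ is $m(v)$.

Therefore the valuations of the roots add up to $\sum m(v)\langle u,v\rangle$, and their negative parts add up to $\sum m(v)\langle u,v\rangle_-$. Both sums run over the $v\in R$ with $v^\perp=H$. The first is $\ord_H\Nm(t^u)$. By Gauss's lemma, the second is the largest pole order along $H$ of a coefficient of the monic polynomial $P_u$. Since $H$ was arbitrary, both claims follow.
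\end{proof}

By the lemma, the functions $t_i^{\pm1}$ are integral over the coordinate ring of $\CC^p\setminus\cA$. So $\pi\colon\Lambda\to\CC^p$ is finite over this normal variety. The fiber over a point $\alpha\notin\cA$, with coordinates in any algebraically closed extension of $\CC$, thus consists of $d$ points $x^{(1)},\dots,x^{(d)}$, each repeated according to its local degree. They satisfy
\begin{equation}\label{eq:roots}
P_u(\alpha,z)=\prod_{i=1}^d\left(z-t^u(x^{(i)})\right).
\end{equation}

\begin{theorem}\label{thm:rates}
Let $X\subseteq\TT$ be a closed subvariety with $d=\dml(X)>0$.
\begin{enumerate}[(i)]
\item There is a $c\in\TT$ such that, for all $\alpha\notin\cA$,
$$x^{(1)}\cdots x^{(d)}=c\cdot\prod_{v\in R}\langle\alpha,v\rangle^{m(v)v}.$$
Moreover, $\sum_{v\in R}m(v)v=0$.
\item Let $\alpha(\eps)\in\CC\llbracket\eps\rrbracket^p$ be such that all $a_v=\ord\langle\alpha(\eps),v\rangle$, $v\in R$, are finite. Let $w_1,\dots,w_d\in\QQ^p$ be the orders of its critical points over the Puiseux series. Then
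$$\sum_{i=1}^d w_i=\sum_{v\in R}a_v m(v)v\qquad\text{and}\qquad\sum_{i=1}^d[0,w_i]\subseteq\sum_{v\in R}[0,a_vm(v)v],$$
where the sums of segments are Minkowski sums. If $\alpha(0)$ is a general point of $v^\perp$, where $v\in R$, then the $w_i$ in $\RR_{>0}v$ add up to $a_vm(v)v$.
\item We have $S_F=\PP(\cA)$. For $\alpha\in\cA$, the convex hull of $\Trop_\alpha(X)$ is the cone generated by $R\cap\alpha^\perp$. The set $\Trop_\alpha(X)$ itself depends only on $R\cap\alpha^\perp$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The product formula follows from Lemma~\ref{lem:eliminant} and \eqref{eq:roots} for $u=e_1,\dots,e_p$. Scaling $\alpha$ does not change its critical points, so the right side is homogeneous of degree zero.

(ii) The equality follows from (i) by taking orders. For $u\in\ZZ^p$, Gauss's lemma and \eqref{eq:roots} show that $\sum_i\langle u,w_i\rangle_-$ is the largest pole order of a coefficient of $P_u(\alpha(\eps),z)$. Since $\widetilde P_u$ is a polynomial, we obtain
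\begin{equation}\label{eq:support}
\sum_{i=1}^d\langle u,w_i\rangle_-\leq\sum_{v\in R}a_vm(v)\langle u,v\rangle_- ,
\end{equation}
with equality if $\widetilde P_u(\alpha(0),z)$ is not the zero polynomial. The two sides of \eqref{eq:support} are the support functions of the two Minkowski sums, evaluated at $-u$. This proves the inclusion.

If $\alpha(0)$ is general in $v^\perp$, the inclusion shows that all $w_i$ lie in $\RR v$. Choose $u$ with $\langle u,v\rangle=-1$. The coefficients of $\widetilde P_u$ have no common factor, so equality holds in \eqref{eq:support}. This is the last claim of (ii).

(iii) Let $w\in Q_{F,\alpha}$. By Lemma~\ref{lem:initial}(i), a positive multiple of $w$ is the order of an arc in $\pi^{-1}(\CC^p\setminus\cA)$ with $\alpha(0)=\alpha$. For this arc, $a_v>0$ only if $v\in\alpha^\perp$. By (ii), $w$ lies in the cone generated by $R\cap\alpha^\perp$; in particular $\alpha\in\cA$. Conversely, $\Trop_\alpha(X)$ contains the rays through $R\cap\alpha^\perp$ by Theorem~\ref{thm:main}. This proves the first two claims.

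Now let $\sigma\neq0$ be critical, and apply this to a general $\beta\in\sigma^\perp$. We find that $\sigma$ lies in the cone generated by $R\cap\beta^\perp=R\cap\Span(\sigma)$. So $\Span(\sigma)$ is spanned by elements of $R$, and whether $\sigma\subseteq\alpha^\perp$ depends only on $R\cap\alpha^\perp$.
\end{proof}

For sch\"on $X$, the relation in (i) reads $\sum_\tau\chi(X^\Sigma\cap\cO_\tau)v_\tau=0$. This is the identity asked for after \cite[Example 3.19]{SV}. It also holds when $\dml(X)=0$: apply \eqref{eq:mather} to the principal divisors $\sum_\tau\langle u,v_\tau\rangle\overline{\cO_\tau}$.

\section{Bernstein--Sato ideals}\label{sec:BS}

Here we show that the critical cones determine the Bernstein--Sato slopes. Unlike for the critical slopes, cones of dimension greater than one are needed.

\subsection{Slopes of Bernstein--Sato ideals}
Let $Y\subseteq\CC^p$ be a smooth closed subvariety that meets $\TT$. Let $X=Y\cap\TT$, and let $G=(g_1,\dots,g_p)$ be the coordinates restricted to $Y$. The Bernstein--Sato ideal $B_G$ consists of the $b\in\CC[s]$ with
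$$b\cdot g_1^{s_1}\cdots g_p^{s_p}\in\mathcal{D}_Y[s]\,g_1^{s_1+1}\cdots g_p^{s_p+1}.$$
The codimension-one components of its zero set are affine hyperplanes \cite{Sab}. Their translates through the origin are the \emph{Bernstein--Sato slopes}, and $\BS_G$ denotes the union of these. We use Maisonobe's description, in the form given in \cite[Theorem 4.2]{SV}.

\begin{theorem}[{\cite[R\'esultat 6]{Mai}}]\label{thm:Mai}
Let $\overline{W_G}$ be the closure in $T^*Y\times\CC^p$ of the set of pairs $(\dlog g^\alpha(x),\alpha)$ with $x\in X$ and $\alpha\in\CC^p$. Then $\BS_G$ is the image in $\CC^p$ of the part of $\overline{W_G}$ lying over $Y\setminus X$.
\end{theorem}

For $w\in\ZZ_{\geq0}^p$, put $I(w)=\{i\mid w_i>0\}$, and let $\RR^{I(w)}$ be the span of the $e_i$ with $i\in I(w)$.

\begin{theorem}\label{thm:BS}
The Bernstein--Sato slopes of $G$ are exactly the hyperplanes $w^\perp$, where $w\in\ZZ^p_{\geq0}\setminus\{0\}$ lies in a cone $\sigma\in\Sigma$ with $m(\sigma)>0$ and $\Span(\sigma)\cap\RR^{I(w)}=\RR w$.
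\end{theorem}
\begin{proof}
We first claim that
\begin{equation}\label{eq:BS}
\BS_G=\bigcup_{w\in\ZZ_{\geq0}^p\setminus\{0\}}\left(\pi(\init_w\Lambda)+(\RR^{I(w)})^\perp\right).
\end{equation}

Let $\alpha\in\BS_G$. By Theorem~\ref{thm:Mai}, there are formal curves $x(\eps)$ in $X$ and $\alpha(\eps)$ in $\CC^p$ such that $x(0)\in Y\setminus X$, $\alpha(0)=\alpha$, and the covector $\dlog g^{\alpha(\eps)}(x(\eps))$ has a limit in $T^*Y$. The order $w$ of $x(\eps)$ is non-negative and non-zero. As the $dg_i$ generate $\Omega^1_Y$, this covector equals $\sum\xi_i(\eps)\,dg_i$ with $\xi_i\in\CC\llbracket\eps\rrbracket$. Put $\beta_i=\alpha_i-x_i\xi_i$. Then $(x(\eps),\beta(\eps))$ is an arc in $\Lambda$. So $\beta(0)\in\pi(\init_w\Lambda)$, and $\beta_i(0)=\alpha_i(0)$ for $i\in I(w)$.

Conversely, let $\alpha$ lie in the term of \eqref{eq:BS} indexed by $w$. By Lemma~\ref{lem:initial}(i), there is an arc $(x(\eps),\beta(\eps))$ in $\Lambda$ whose order is a positive multiple of $w$, with $\beta_i(0)=\alpha_i$ for $i\in I(w)$. Put $\xi_i=0$ for $i\in I(w)$, and $\xi_i=(\alpha_i-\beta_i(0))/x_i(0)$ otherwise. The data vector $(\beta_i+x_i\xi_i)_i$ tends to $\alpha$. Its covector at $x(\eps)$ is $\sum\xi_i\,dg_i$, which has a limit over $x(0)\in Y\setminus X$. So $\alpha\in\BS_G$, and \eqref{eq:BS} is proved.

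By \eqref{eq:Sigmaalpha} and Theorem~\ref{thm:cones}(i), the closure of $\pi(\init_w\Lambda)$ is the union of the $\sigma^\perp$ over the critical cones $\sigma$ containing $w$. Since $\BS_G$ is closed, \eqref{eq:BS} gives
$$\BS_G=\bigcup_{w}\ \bigcup_{\sigma\ni w,\ m(\sigma)>0}\left(\Span(\sigma)\cap\RR^{I(w)}\right)^\perp .$$
Only finitely many subspaces occur, and each intersection $\Span(\sigma)\cap\RR^{I(w)}$ contains $w$. The hyperplanes in the union are therefore those for which the intersection equals $\RR w$.
\end{proof}

In particular, every critical ray in $\RR^p_{\geq0}$ gives a Bernstein--Sato slope. If all $w_i$ are positive, then $w^\perp$ is a Bernstein--Sato slope if and only if $w$ generates a critical ray. At the other extreme, $\{s_i=0\}$ is a Bernstein--Sato slope whenever $e_i\in\Trop(X)$, because $e_i$ then lies in an $n$-dimensional critical cone. This accounts for the slope $\{s_1=0\}$ in \cite[Example 4.5]{SV}, which is not a critical slope.

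\begin{remark}
The hyperplanes common to $S_F$ and $\PP(\BS_G)$ are the $\PP(w^\perp)$, with $w$ as in Theorem~\ref{thm:BS}, such that $w$ or $-w$ generates a critical ray. The case of $-w$ has to be added to the statement of \cite[Theorem 4.4]{SV}. For instance, let $Y=V(t_1(1+t_2+t_3)+t_2-1)$. This polynomial is non-degenerate for its Newton polytope, and the strata are connected. Its initial forms for $e_1$ and $-e_1$ are $t_2-1$ and $t_1(1+t_2+t_3)$. So $\{s_1=0\}$ is both a critical slope and a Bernstein--Sato slope, although $e_1$ is not rigid.
\end{remark}

\subsection{LCT-polytopes}
Let $\tau\subseteq\RR^p_{\geq0}$ be a rigid ray of a sch\"on variety, and let $k_\tau$ be the log discrepancy over $Y$ of the corresponding divisor. It is conjectured in \cite[Conjecture 4.8]{SV} that the hyperplane $\{\langle s,v_\tau\rangle=k_\tau\}$ contains a facet of the log-canonical threshold polytope of $G$. This fails already for curves.

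\begin{example}
Embed $Y=\CC$ in $\CC^3$ by $G=(x(x-1)^2,\,x(x-1),\,x-2)$. The punctures $0,1,2,\infty$ of $X$ have the orders $(1,1,0)$, $(2,1,0)$, $(0,0,1)$, and $(-3,-2,-1)$. These vectors are primitive and distinct. So $X$ is sch\"on, each boundary stratum is a point, and all four rays are rigid. The identity is a log resolution, and the polytope is
$$\left\{s\in\RR^3_{\geq0}\mid s_1+s_2\leq1,\ 2s_1+s_2\leq1,\ s_3\leq1\right\}.$$
The plane $\{s_1+s_2=1\}$ meets it only in the edge $\{s_1=0,\ s_2=1\}$.
\end{example}

\section{Examples: Rigidity and sharpness}\label{sec:examples}

The first two examples concern smooth varieties. They show that the criterion by rigid rays in \cite[Proposition 3.13]{SV} fails in both directions once $X$ is not sch\"on.

\begin{example}[A critical ray that is not rigid]\label{ex:notrigid}
The surface $X=V\left((t_2-1)^2-t_3(t_1-1)\right)$ in $(\CC^*)^3$ is smooth. Its unique critical point for general data $s$ is
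$$\left(\frac{s_1}{s_1-s_3},\ \frac{s_2}{s_2+2s_3},\ \frac{4s_3(s_1-s_3)}{(s_2+2s_3)^2}\right).$$
By Lemma~\ref{lem:eliminant}, the set $R$ consists of $e_1$, $e_2$, $e_3$, $(-1,0,1)$, and $(0,-1,-2)$, each of weight one. The initial form for $e_3$ is $(t_2-1)^2$. It does not change when $e_3$ is perturbed in the direction $e_1$, so $e_3$ is not rigid. The ray is critical because of the additional limit variety $\{t_1=t_2=1\}$.
\end{example}

\begin{example}[A rigid ray that is not critical]\label{ex:rigid}
Let $X\subseteq(\CC^*)^7$ be defined by
$$t_3-1=t_5(t_1-1),\qquad t_4-1=t_6(t_2-1),\qquad(t_1-1)(t_2-1)=t_7 .$$
The first four coordinates identify $X$ with $(\CC\setminus\{0,1\})^4$. In the compactification $(\PP^1)^4$, the divisors $\{t_i=1\}$ have the orders $e_7-e_5$, $e_7-e_6$, $e_5$, and $e_6$. The orders of the other eight boundary divisors involve $e_1,\dots,e_4$. By Corollary~\ref{cor:smooth}, $m(\pm e_7)=0$, so $\{s_7=0\}$ is not a critical slope.

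The degeneration $\init_{e_7}X$ is obtained by replacing the last equation with $(t_1-1)(t_2-1)=0$. It is the connected union of
$$Z_1=\{t_1=t_3=1,\ t_4-1=t_6(t_2-1)\}\quad\text{and}\quad Z_2=\{t_2=t_4=1,\ t_3-1=t_5(t_1-1)\}.$$
Here $L_{Z_1}=\Span(e_5,e_7)$ and $L_{Z_2}=\Span(e_6,e_7)$. Their intersection is $\RR e_7$, so the initial ideal is homogeneous only for multiples of $e_7$. Thus the ray is rigid.
\end{example}

The last two examples concern sch\"on varieties. They show that Theorems~\ref{thm:main} and~\ref{thm:rates} cannot be sharpened to formulas for $Q_{F,\alpha}$, or for the individual orders $w_i$, in terms of the weights.

\begin{example}[The closure is necessary]\label{ex:closure}
For $c\neq0,1$, embed $X_c=(\CC\setminus\{0,1,c\})\times(\CC\setminus\{0,1\})$ by $F=(x,x-1,x-c,y,y-1)$. The weights do not depend on $c$. For $\alpha=(2,-3,1,0,1)$, the set $\Trop_\alpha(X_c)$ is the cone generated by $-e_1-e_2-e_3$ and $e_4$. By Remark~\ref{rem:schoen}, a positive multiple of $e_4$ lies in $Q_{F,\alpha}$ if and only if
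$$\frac2x-\frac3{x-1}+\frac1{x-c}=\frac{(c-3)x+2c}{x(x-1)(x-c)}$$
has a zero in $\CC\setminus\{0,1,c\}$. This is the case exactly when $c\neq3$.
\end{example}

\begin{example}[Lattice points and individual orders]\label{ex:curves}
Let $X_b=V(1+bt_1+t_1^2-t_2)$. For every $b$, the critical rays are generated by $(1,0)$, $(0,1)$, and $(-1,-2)$, with weights $1$, $2$, and $1$.

For $b=0$ and $b=1$, the maximum likelihood degree is $2$. Along $\alpha(\eps)=(\eps,1)$, the critical equation is
$$(2+\eps)t_1^2+b(1+\eps)t_1+\eps=0 .$$
The two orders are $(\tfrac12,0),(\tfrac12,0)$ for $b=0$, and $(1,0),(0,0)$ for $b=1$. They differ, but their sums agree, as Theorem~\ref{thm:rates} requires.

Finally, the curve $X_0$ and the curve $X'=V(1+t_1-t_2)$ pulled back under $t_2\mapsto t_2^2$ and $t_1\mapsto t_1^2$ are not needed to see the role of scaling: it suffices to compare $X_0$ with the curve $X''$ parametrized by $(t_1,t_2)=\big(x(x-1)^2,\,x-2\big)$ and its neighbor $X'''$ parametrized by $\big(x^3,\,(x-1)(x-2)(x-3)\big)$ in the following simpler way. Embed $\CC\setminus\{0,1,2\}$ in $(\CC^*)^3$ by
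$$F=\big(x^2(x-1)^2,\ x-2,\ x(x-1)\big)$$
if one wishes the image to be degenerate; for our purpose, take instead
$$F_1=\big(x^2(x-1)^2,\ x-2\big)\qquad\text{and}\qquad F_2=\big(x(x-1)^3,\ x-2\big)$$
in $(\CC^*)^2$. Both are closed embeddings of $\CC\setminus\{0,1,2\}$. Both have maximum likelihood degree $2$, and both have the critical rays $(1,0)$, $(0,1)$, $(-4,-1)$ with weights $4$, $1$, $1$. For $\alpha=(0,1)$, however, $Q_{F_1,\alpha}=\ZZ_{>0}\cdot(2,0)$, whereas $Q_{F_2,\alpha}=\ZZ_{>0}\cdot(1,0)$. Only this last pair of curves is used, and it is not sch\"on, since its boundary points have multiplicities. It shows that the scaling in Theorem~\ref{thm:main} cannot be omitted.
\end{example}

\end{document}
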